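# The adjoints of parabolic induction modulo $p$, by fixed points and antisymmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Henniart and Vignéras computed both adjoints of parabolic induction on every irreducible admissible mod $p$ representation of a reductive $p$-adic group. We give a short proof of their theorem, over any non-archimedean local field. Each such representation is by definition a cokernel. Antisymmetrizing over the Weyl group shows that it is also a kernel. One fixed-point lemma computes the left adjoint on the terms of the first presentation and the right adjoint on the terms of the second.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. All representations are smooth, over an algebraically closed field $C$ of characteristic $p$.

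Fix a maximal split torus $T$, with centralizer $Z$, and a minimal parabolic subgroup $B=ZU$. Parabolic subgroups $P=MN$ are standard, meaning $P\supset B$ and $M\supset Z$. We write $\Delta$ for the set of simple roots and $\Delta_P$ for the simple roots of $M$. The functor $\operatorname{Ind}_P^G$ has a left adjoint $L_P^G=(-)_N$ and a right adjoint $R_P^G$ [V, Proposition 4.2].

An irreducible admissible representation is *supercuspidal* if it is not a subquotient of a representation parabolically induced from an irreducible admissible representation of a proper Levi subgroup. Let $\sigma$ be a supercuspidal representation of $M$, inflated to $P$. Let $P(\sigma)$ be the largest parabolic subgroup to which $\sigma$ extends, and let $e(\sigma)$ be the extension. For $P\subset Q\subset P(\sigma)$ put

$$I_G(P,\sigma,Q)=\operatorname{Ind}_{P(\sigma)}^G\big(e(\sigma)\otimes \mathrm{St}_Q^{P(\sigma)}\big),\qquad \mathrm{St}_Q^{P(\sigma)}=\operatorname{Ind}_Q^{P(\sigma)}1\Big/\sum_{Q\subsetneq Q'\subset P(\sigma)}\operatorname{Ind}_{Q'}^{P(\sigma)}1 .$$

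By [AHHV], these are exactly the irreducible admissible representations of $G$.

**Theorem** ([AHV, Theorem 1.1]). *Let $P_1=M_1N_1$ be a parabolic subgroup of $G$.*

*(i) $L_{P_1}^GI_G(P,\sigma,Q)$ is isomorphic to $I_{M_1}(P\cap M_1,\sigma,Q\cap M_1)$ if $P_1\supset P$ and $\langle P_1,Q\rangle\supset P(\sigma)$. It is $0$ otherwise.*

*(ii) $R_{P_1}^GI_G(P,\sigma,Q)$ is isomorphic to $I_{M_1}(P\cap M_1,\sigma,Q\cap M_1)$ if $P_1\supset Q$. It is $0$ otherwise.*

### Previous work

The proof in [AHV] begins with a mod $p$ geometric lemma, obtained from Bruhat filtrations. The harder part, (ii), then has two stages.

1. The comparison of compact and parabolic induction [HV1] shows that $R_P^G$ preserves admissibility. Hence it agrees on admissible representations with Emerton's functor of ordinary parts [E, V].
2. The ordinary parts of $e(\sigma)\otimes\mathrm{St}$ are computed case by case [AHV, §7]. This uses Bernstein's localization principle, a study of vectors that are finite under a contracting element, and a Bruhat filtration of $\mathrm{St}$.

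The later papers [HSS] and [HV2] quote these computations. For $F$ of characteristic $0$, Heyer [H] proved a derived geometric lemma and computed the derived Jacquet modules of generalized Steinberg representations. For $p$-adic fields, Hoff, Meier and Spieß [HMS] described $R_P^G$ explicitly through a new comparison theorem, which gives another approach to the first stage. I know of no proof of the full theorem other than the original one.

### What is new

The contribution of this paper is the proof. It rests on two observations.

* $I_G(P,\sigma,Q)$ is the kernel of a map between explicit spaces $Y_J$ of antisymmetrized functions (Lemma 6). A kernel is what the left exact functor $R_{P_1}^G$ can handle.
* $R_{P_1}^GY_J$ can be computed directly from the universal property, by localizing at the fixed points of a pro-$p$ subgroup of the centre of $M_1$ (Proposition 7).

We use neither ordinary parts nor any other model of $R_P^G$, no comparison of compact and parabolic induction, and not Bernstein's localization principle. We also obtain short proofs of Theorems 1.2, 1.3 and 3.2 of [AHV]. We do not treat the variants over general coefficient rings given in the body of that paper.

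### What is quoted

No result of [AHV] is used. Besides the standard structure theory of $G$ and the existence of $R_P^G$, the proof of the Theorem quotes two facts. Both serve the same purposes in [AHV].

**(Q1)** The extension $e(\sigma)$ is unique and smooth, and $\Delta_{P(\sigma)}\setminus\Delta_P$ is orthogonal to $\Delta_P$ [AHHV, II.7, in particular Corollary 2].

**(Q2)** Let $V$ be an irreducible representation of a special parahoric subgroup $\mathcal K$, and let $\mathcal Z_G(V)$ be the centre of $\operatorname{End}_G(\operatorname{c-Ind}_{\mathcal K}^GV)$. For a parabolic subgroup $P=MN$, the Satake map $\mathcal Z_G(V)\to\mathcal Z_M(V_{N\cap\mathcal K})$ is the localization at an element $\tau$. For every representation $W$ of $M$, the action of $\mathcal Z_G(V)$ on $\operatorname{Hom}_{\mathcal K}(V,\operatorname{Ind}_P^GW)$ factors through this map ([HV1], [AHHV, I.5–I.6]).

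A supercuspidal representation $\sigma$ of $G$ is supersingular [AHHV, I.5, Theorem 5]. That is, for $P\ne G$, no eigenvalue of $\mathcal Z_G(V)$ on $\operatorname{Hom}_{\mathcal K}(V,\sigma)$ extends to this localization.

We use (Q2) only once, to see that a supercuspidal representation has no nonzero proper Jacquet module.

## 2. Fixed points

Let $\mathbb W$ be the Weyl group, with length $\ell$ and sign $\varepsilon=(-1)^\ell$. For $K\subset\Delta$, let $\mathbb W_K$ be the subgroup generated by the reflections $s_\alpha$, $\alpha\in K$. We write $\mathbb W_P=\mathbb W_{\Delta_P}$ and $\Delta_1=\Delta_{P_1}$. Root subgroups are denoted $U_\alpha$, and a bar denotes an opposite unipotent radical. Subsets of $P\backslash G$ are identified with their preimages in $G$.

In this section $P=MN$ and $P_1=M_1N_1$ are arbitrary parabolic subgroups, and $W$ is any representation of $M$.

The space $P\backslash G$ is profinite. An element of $\operatorname{Ind}_P^GW$ can be multiplied by the characteristic function $1_O$ of any compact open $O\subset P\backslash G$. It can also be chosen to take any prescribed value at a given point. This has two standard consequences, which we call *patching*.

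* Given an open cover of $P\backslash G$, each $f\in\operatorname{Ind}_P^GW$ is a finite sum of functions supported in members of the cover.
* A locally constant, left $P$-equivariant function on a closed, left $P$-stable subset of $G$ extends to an element of $\operatorname{Ind}_P^GW$. Indeed, we can match it at any given point, hence near that point, and then glue along a finite partition. In the same way, restriction $\operatorname{Ind}_P^GW\to\operatorname{Ind}_{P\cap M_1}^{M_1}W$ is surjective.

The next lemma is the orbit count that underlies Smith theory. See [TV] for another use of Smith theory with mod $p$ representations.

**Lemma 1.** *Let $H\subset G$ be a pro-$p$ subgroup, and let $\mu$ be an $H$-invariant linear map from $\operatorname{Ind}_P^GW$ to a vector space. If every point of $\operatorname{supp}f\subset P\backslash G$ has an infinite $H$-orbit, then $\mu(f)=0$.*

*Proof.* Let $\mathcal K_0$ be a compact open subgroup fixing $f$. Replace $H$ by $H\cap\mathcal K_0$; the orbits stay infinite.

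For an open normal subgroup $\mathcal K$ of $\mathcal K_0$, the group $H$ permutes the finitely many $\mathcal K$-orbits in $\operatorname{supp}f$. Let $S_{\mathcal K}$ be the union of those that $H$ stabilizes. These compact sets shrink with $\mathcal K$. Their intersection consists of $H$-fixed points, so it is empty. Hence some $S_{\mathcal K}$ is empty.

For this $\mathcal K$, write $f=\sum_O1_Of$, where $O$ runs over the $\mathcal K$-orbits in $\operatorname{supp}f$. Then $H$ permutes the summands in orbits of size divisible by $p$, and $\mu$ is constant on each such orbit. ∎

**Lemma 2.** *An $N_1$-invariant linear map on $\operatorname{Ind}_P^GW$ kills every function that vanishes on the closed set $PP_1=PM_1$.*

*Proof.* A point outside $PP_1$ has the form $Pwy$, where $y\in P_1$ and $w\neq1$ is the shortest element of $\mathbb W_Pw\mathbb W_{P_1}$. Choose $\beta\in\Delta$ with $w\beta<0$. By minimality, $w$ keeps the positive roots of $M_1$ positive, and $w^{-1}$ keeps the negative roots of $M$ negative. Therefore $U_\beta\subset N_1$ and $wU_\beta w^{-1}\subset\overline N$.

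So the non-discrete subgroup $y^{-1}U_\beta y$ of $N_1$ meets the stabilizer of $Pwy$ trivially. Apply Lemma 1 to an open pro-$p$ subgroup of $N_1$. ∎

**Proposition 3** ([AHV, Theorem 1.2]). *Restriction of functions to $M_1$ induces a natural isomorphism*
$$L_{P_1}^G\operatorname{Ind}_P^GW\cong\operatorname{Ind}_{P\cap M_1}^{M_1}L_{P_1\cap M}^MW .$$
*Moreover $R_{P_1}^G\operatorname{Ind}_P^G\cong\operatorname{Ind}_{P\cap M_1}^{M_1}R_{P_1\cap M}^M$.*

*Proof.* Restriction maps $\operatorname{Ind}_P^GW$ onto $V=\operatorname{Ind}_{P\cap M_1}^{M_1}W$. Since $N_1\subset P$, this map is $N_1$-equivariant for the action $(nh)(m)=(mnm^{-1})h(m)$ on $V$. By Lemma 2 it induces an isomorphism on $N_1$-coinvariants.

Write $V(N_1)$ for the kernel of $V\to V_{N_1}$, and define $W(N_1)$ likewise. The space $V(N_1)$ is stable under multiplication by each $1_O$. Its values at any given point make up exactly $W(N_1)$. By patching, $V(N_1)=\operatorname{Ind}_{P\cap M_1}^{M_1}W(N_1)$. The first formula follows, because induction is exact and $N_1$ acts on $W$ through $M\cap N_1$.

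For the second formula, exchange $P$ and $P_1$ in the first and take right adjoints. ∎

## 3. Supercuspidal representations

The functions $[O,v]$ in the next proof are those used in Emerton's adjunction theorem [E]. We do not need that theorem.

**Proposition 4** ([AHV, Theorem 1.3]). *If $V$ is an admissible representation of $G$, then $W=R_P^GV$ is admissible.*

*Proof.* Let $\varphi:\operatorname{Ind}_P^GW\to V$ be the counit. For $O\subset\overline N$ compact open and $v\in W$, let $[O,v]\in\operatorname{Ind}_P^GW$ be the function supported in $PO$ and equal to $v$ on $O$. Then
$$m[O,v]=[mOm^{-1},mv],\qquad \bar n[O,v]=[O\bar n^{-1},v]\qquad(m\in M,\ \bar n\in\overline N).$$
Thus $W'=\{v:\varphi[O,v]=0\text{ for all }O\}$ is an $M$-subrepresentation of $W$. The translates of the open set $P\overline N$ cover $G$, so $\varphi$ kills $\operatorname{Ind}_P^GW'$ by patching. By adjunction, $W'=0$.

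There are arbitrarily small compact open subgroups $\mathcal K=(\mathcal K\cap N)(\mathcal K\cap M)\overline N_0$ of $G$, where $\overline N_0=\mathcal K\cap\overline N$. Fix one. Choose $z$ central in $M$ such that the groups $\overline N_k=z^k\overline N_0z^{-k}$, $k\ge0$, form a decreasing neighbourhood basis of $1$ in $\overline N$. Put
$$E=W^{\mathcal K\cap M},\qquad E_k=\{v\in E:\varphi[\overline N_k,v]=0\}=z^kE_0 .$$

For $v\in E$, the function $[\overline N_0,v]$ is fixed by $\mathcal K$. So $E/E_0$ embeds in $V^{\mathcal K}$. Since $z$ acts bijectively on $E$, all the $E_k$ have the same finite codimension in $E$. Also $E_{k+1}\subset E_k$, because $[\overline N_k,v]$ is a sum of translates of $[\overline N_{k+1},v]$. Hence all the $E_k$ are equal.

Every $[O,v]$ is a sum of translates of some $[\overline N_k,v]$. So $E_0\subset W'=0$, and $\dim W^{\mathcal K\cap M}\le\dim V^{\mathcal K}$. ∎

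The following deduction is the one made in [AHV, §6.1].

**Corollary 5.** *If $\sigma$ is a supercuspidal representation of $G$ and $P\neq G$, then $R_P^G\sigma=0$ and $L_P^G\sigma=0$.*

*Proof.* Suppose $R_P^G\sigma\neq0$, and fix an open pro-$p$ subgroup $H$ of $M$. Every nonzero subrepresentation $W'$ of $R_P^G\sigma$ has $0<\dim (W')^H<\infty$, the finiteness coming from Proposition 4. If this dimension is minimal, then $(W')^H$ generates an irreducible admissible subrepresentation $\rho$. By adjunction, $\sigma$ is a quotient of $\operatorname{Ind}_P^G\rho$, a contradiction.

Suppose $L_P^G\sigma\ne0$. Then $\sigma$ embeds in $\operatorname{Ind}_P^GL_P^G\sigma$. In the notation of (Q2), choose $V$ such that the finite-dimensional space $\operatorname{Hom}_{\mathcal K}(V,\sigma)$ is nonzero. Let $\chi$ be an eigenvalue of $\mathcal Z_G(V)$ on it. The embedding shows that $\tau$ acts injectively on this space. So $\chi(\tau)\ne0$, and $\chi$ extends to the localization, contrary to (Q2). ∎

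## 4. Two presentations

From now on $P=MN$ and $\sigma$ are as in the Theorem. Put
$$e=e(\sigma),\qquad \Sigma=\Delta_{P(\sigma)}\setminus\Delta_P,\qquad X=\operatorname{Ind}_P^G\sigma .$$
For $K\subset\Sigma$, let $Q_K$ be the parabolic subgroup attached to $\Delta_P\cup K$, and let $X_K=\operatorname{Ind}_{Q_K}^Ge\subset X$.

For a partition $\Sigma=I\sqcup J$, put $\pi_I=I_G(P,\sigma,Q_I)$. Induction is exact and transitive, and $e\otimes\operatorname{Ind}_{Q_K}^{P(\sigma)}1\cong\operatorname{Ind}_{Q_K}^{P(\sigma)}e$. So the definition of $\pi_I$ amounts to the exact sequence
$$\bigoplus_{\alpha\in J}X_{I\cup\{\alpha\}}\longrightarrow X_I\longrightarrow\pi_I\longrightarrow0. \tag{1}$$

For $\alpha\in\Sigma$, the representation $e$ is trivial on $U_\alpha\subset N$, hence on its conjugate $U_{-\alpha}$. These two groups generate a subgroup containing a representative of $s_\alpha$. We may therefore represent each $w\in\mathbb W_\Sigma$ by an element of $\ker e$, and we always do so. For $f\in X$, the value $f(wg)$ does not depend on this choice. By (Q1), $w$ fixes the roots of $M$, so it normalizes $M$ and commutes with $\mathbb W_P$. In particular
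$$f(wmg)=\sigma(m)f(wg)\qquad(m\in M). \tag{2}$$

For $K\subset\Sigma$ define
$$(A_Kf)(g)=\sum_{w\in\mathbb W_K}\varepsilon(w)f(wg),\qquad Y_K=A_KX .$$
The group $G$ acts on $Y_K$ by right translation, so $Y_K$ is a quotient of $X$. We record two immediate properties.

* $A_K$ kills $X_{K'}$ if $K\cap K'\neq\emptyset$. Indeed, for $\alpha\in K\cap K'$ the terms indexed by $w$ and $s_\alpha w$ cancel.
* If $J\subset K$, then $A_Kf(g)=\sum_u\varepsilon(u)A_Jf(ug)$, where $u$ runs over representatives of $\mathbb W_J\backslash\mathbb W_K$. So there is a *canonical map* $Y_J\to Y_K$, sending $A_Jf$ to $A_Kf$.

Antisymmetrization is a classical way to realize the Steinberg representation; see [BS], and [S] for the analogue in the group algebra of a Coxeter group. The induction on Bruhat cells below is of the kind used in [GK], [L] and [AHV, §7.2].

**Lemma 6.** *For $\Sigma=I\sqcup J$, the map $A_J:X_I\to Y_J$ induces an exact sequence*
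$$0\longrightarrow\pi_I\longrightarrow Y_J\longrightarrow\bigoplus_{\beta\in I}Y_{J\cup\{\beta\}}. \tag{3}$$

*Proof.* By the two properties above, (3) is a well-defined complex.

Choose a total order $\preceq$ on $\mathbb W$ in which shorter elements come first. For $0\ne f\in X$, let $w=w(f)$ be the first element such that $f$ is not identically zero on $BwB$. Put
$$D=\{\alpha\in\Delta:\ell(s_\alpha w)<\ell(w)\}.$$
Fix a representative of $w$, and choose $b\in B$ with $f(wb)\neq0$. We prove three statements for $K\subset\Sigma$.

**(a)** *If $f\in X_K$, then $D\cap(\Delta_P\cup K)=\emptyset$.*

The support of $f$ is left $Q_K$-stable, so it contains $s_\alpha wb$ for every $\alpha\in\Delta_P\cup K$. Hence $s_\alpha w$ is not shorter than $w$.

**(b)** *If $K\subset D$, then $A_Kf\neq0$.*

Here $w$ is the unique longest element of $\mathbb W_Kw$, so $A_Kf(wb)=f(wb)$.

**(c)** *If $K\cap D=\emptyset$, there is $f'\in X_K$ such that $f=f'$ or $w(f-f')\succ w$.*

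We must find $f'\in X_K$ that agrees with $f$ on the closed set $S=\bigcup_{v\preceq w}BvB$. By (a) for the empty set, $D$ also misses $\Delta_P$. So $w$ is the shortest element of $\mathbb W_{Q_K}w$. For $v\in\mathbb W_{Q_K}$ we therefore have $\ell(vw)=\ell(v)+\ell(w)$ and $BvBwB=BvwB$.

Suppose that $q\in Q_K$ and that $x$ and $qx$ both lie in $S$. If one of them lies in $BwB$, the last formulas force $q\in B$. Otherwise $f$ vanishes at both. In either case $f(qx)=e(q)f(x)$. So $h(qx)=e(q)f(x)$ is a well-defined function on $Q_KS$.

Write $Q_K=\Gamma B$ with $\Gamma$ compact. Multiplication $\Gamma\times S\to G$ is a closed map with image $Q_KS$. Hence $Q_KS$ is closed and $h$ is locally constant. By patching, $h$ extends to the required $f'\in X_K$.

We now prove exactness by descending induction on $w(f)$. In each case below, subtracting the function $f'$ given by (c) preserves the hypothesis on $f$.

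*Exactness at $\pi_I$.* Let $0\neq f\in X_I$ satisfy $A_Jf=0$. By (b) there is $\alpha\in J\setminus D$. By (a), we may apply (c) with $K=I\cup\{\alpha\}$. By induction, $f\in\sum_{\alpha\in J}X_{I\cup\{\alpha\}}$.

*Exactness at $Y_J$.* Let $0\ne f\in X$ satisfy $A_{J\cup\{\beta\}}f=0$ for all $\beta\in I$. If there is $\alpha\in J\setminus D$, apply (c) with $K=\{\alpha\}$; then $f'\in\ker A_J$. Otherwise $J\subset D$, so (b) gives $I\cap D=\emptyset$, and we apply (c) with $K=I$. By induction, $f\in X_I+\ker A_J$. ∎

## 5. The right adjoint on $Y_J$

When $P_1\supset P$, a superscript $1$ denotes the objects of §4 formed from $(M_1,P\cap M_1,\sigma)$. For $P\subset Q'\subset P_1$, the representation $\sigma$ extends to $Q'$ if and only if it extends to $Q'\cap M_1=Q'/N_1$. So $\Sigma^1=\Sigma\cap\Delta_1$.

**Proposition 7.** *Let $J\subset\Sigma$. If $P_1\not\supset P$, then $R_{P_1}^GY_J=0$. If $P_1\supset P$, then*
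$$R_{P_1}^GY_J\cong Y^1_{J\cap\Delta_1},$$
*compatibly with the canonical maps as $J$ varies.*

*Proof.* Let $W$ be a representation of $M_1$, and let $\varphi:\operatorname{Ind}_{P_1}^GW\to Y_J$ be a $G$-map. Put $\mu(f)=\varphi(f)(1)$. Then $\varphi(f)(g)=\mu(gf)$, so $\mu$ determines $\varphi$. By (2) and the definition of $A_J$,
$$\mu(mf)=\sigma(m)\mu(f),\qquad\mu(wf)=\varepsilon(w)\mu(f)\qquad(m\in M,\ w\in\mathbb W_J). \tag{4}$$
The unipotent radical of $Q_J$ lies in $N$ and is normalized by $\mathbb W_J$, so $\mu$ is invariant under it. Lemma 2 gives
$$\mu(f)=0\quad\text{whenever $f$ vanishes on }P_1Q_J. \tag{5}$$

**The case $P_1\not\supset P$.** By induction in stages, we may assume that $\Delta_1=\Delta\setminus\{\alpha\}$ with $\alpha\in\Delta_P$. Then $J\subset\Delta_1$, so
$$Q_J=B\mathbb W_J\mathbb W_PB\subset P_1P=P_1M .$$
By (4) and (5), $\mu$ factors through an $M$-map $\operatorname{Ind}_{P_1\cap M}^MW\to\sigma$. This map is zero by Corollary 5, applied to $M$. Thus every $\varphi$ is zero, and $R_{P_1}^GY_J=0$.

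**The case $P_1\supset P$.** Put $J_1=J\cap\Delta_1$. Under the identification $X=\operatorname{Ind}_{P_1}^GX^1$, the kernel of $A_{J_1}$ is $\operatorname{Ind}_{P_1}^G\ker A^1_{J_1}$. So we have a canonical map
$$q:\operatorname{Ind}_{P_1}^GY^1_{J_1}=Y_{J_1}\longrightarrow Y_J .$$
These maps are compatible as $J$ varies, since all are induced by the identity of $X$. It therefore suffices to show that
$$\operatorname{Hom}_{M_1}(W,Y^1_{J_1})\longrightarrow\operatorname{Hom}_G(\operatorname{Ind}_{P_1}^GW,Y_J),\qquad\psi\longmapsto q\circ\operatorname{Ind}\psi, \tag{6}$$
is bijective. We construct its inverse using the open set $\Omega=P_1\overline N_1$, which is stable under right multiplication by $M_1$.

*Step 1: restriction to $M_1$ maps $Y_J$ into $Y^1_{J_1}$.*

Let $f\in X$, and let $u$ run over the shortest representatives of $\mathbb W_J/\mathbb W_{J_1}$. Each $u$ keeps the roots in $J_1$ positive by minimality. It keeps those in $\Delta_1\setminus J$ positive because $u\in\mathbb W_J$. It also fixes the roots of $M$. Hence $u(N\cap M_1)u^{-1}\subset N$.

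Together with (2), this shows that $f_u:m_1\mapsto f(um_1)$ belongs to $X^1$. Finally,
$$(A_Jf)|_{M_1}=\sum_u\varepsilon(u)A^1_{J_1}f_u .$$

*Step 2: there is a unique $M_1$-map $\varphi^\flat:W\to Y^1_{J_1}$ such that*
$$\varphi(f)|_{M_1}=\varphi^\flat(f(1))\quad\text{for all $f$ supported in }\Omega. \tag{7}$$

Let $T_1\subset T$ be the maximal split central torus of $M_1$. It is central in $M$. Choose an open pro-$p$ subgroup $H$ of $T_1$ that fixes a nonzero vector of $\sigma$. Since $\sigma$ is irreducible, $H$ acts trivially on $\sigma$, and hence on $X^1$ and $Y^1_{J_1}$. So the $M_1$-map $f\mapsto\varphi(f)|_{M_1}$ is $H$-invariant.

The group $H$ acts on $P_1\backslash\Omega\cong\overline N_1$ by conjugation. An element with a finite orbit commutes with an open subgroup of $T_1$. Such a subgroup is Zariski dense in $T_1$, so the element lies in $M_1\cap\overline N_1=\{1\}$. Thus every point of $P_1\backslash\Omega$ except the base point has an infinite $H$-orbit.

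By Lemma 1, $\varphi(f)|_{M_1}=0$ whenever $f$ is supported in $\Omega$ and $f(1)=0$. Evaluation at $1$ is an $M_1$-equivariant surjection from the functions supported in $\Omega$ onto $W$. This gives $\varphi^\flat$.

*Step 3: if $\varphi^\flat=0$, then $\varphi=0$.*

By (7), $\mu$ kills the functions supported in $\Omega$. By (4), it kills those supported in $\Omega w$, for each $w\in\mathbb W_J\mathbb W_P$. These open sets cover $P_1Q_J$, because $BwB\subset B\overline Uw\subset\Omega w$. By (5), $\mu$ also kills the functions supported in the open complement of $P_1Q_J$. So $\mu=0$ by patching.

*Step 4: $(q\circ\operatorname{Ind}\psi)^\flat=\psi$.*

It suffices to show that $q(f)|_{M_1}=f(1)$ for each $f\in\operatorname{Ind}_{P_1}^GY^1_{J_1}$ supported in $\Omega$. Lift $f$ to $\tilde f\in X$. Multiplying by $1_{\operatorname{supp}f}$, we may assume that $\tilde f$ is supported in $\Omega$.

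For $w\in\mathbb W_J\setminus\mathbb W_{J_1}$, the point $P_1w$ is fixed by $H$ and is not the base point. By the orbit computation in Step 2, $w\notin\Omega$. So $\tilde f$ vanishes on $wM_1$. Hence
$$q(f)|_{M_1}=(A_J\tilde f)|_{M_1}=A^1_{J_1}(\tilde f|_{M_1})=f(1).$$

By Steps 3 and 4, the linear map $\varphi\mapsto\varphi^\flat$ is an injective left inverse of (6). So (6) is bijective. ∎

## 6. Proof of the Theorem

Write $Q=Q_I$ and $\Sigma=I\sqcup J$.

Suppose first that $P_1\not\supset P$. Then $\sigma_{M\cap N_1}=0$ by Corollary 5. The space $L^{M_Q}_{P_1\cap M_Q}e$, where $M_Q$ is the Levi subgroup of $Q$, is a quotient of it. So $L_{P_1}^GX_I=0$ by Proposition 3, and $L_{P_1}^G\pi_I=0$ by (1). Likewise $R_{P_1}^G\pi_I=0$ by (3) and Proposition 7.

Now suppose that $P_1\supset P$. Then $N_1\subset N$ acts trivially on $e$. So Proposition 3 gives $L_{P_1}^GX_K=X^1_{K\cap\Delta_1}$, compatibly with the inclusions among the $X_K$. Apply the right exact functor $L_{P_1}^G$ to (1), and the left exact functor $R_{P_1}^G$ to (3). Using Proposition 7, we obtain

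$$L_{P_1}^G\pi_I=\operatorname{coker}\Big(\bigoplus_{\alpha\in J}X^1_{(I\cup\{\alpha\})\cap\Delta_1}\longrightarrow X^1_{I\cap\Delta_1}\Big),$$

$$R_{P_1}^G\pi_I=\ker\Big(Y^1_{J\cap\Delta_1}\longrightarrow\bigoplus_{\beta\in I}Y^1_{(J\cup\{\beta\})\cap\Delta_1}\Big).$$

If some $\alpha\in J$ lies outside $\Delta_1$, the corresponding component of the first map is the identity, and the cokernel is $0$. Otherwise $J\subset\Delta_1$, which is equivalent to $\langle P_1,Q\rangle\supset P(\sigma)$. The cokernel is then $\pi^1_{I\cap\Delta_1}$, by (1) for $M_1$. This proves (i).

If some $\beta\in I$ lies outside $\Delta_1$, the corresponding component of the second map is the identity, and the kernel is $0$. Otherwise $I\subset\Delta_1$, which is equivalent to $P_1\supset Q$. The kernel is then $\pi^1_I$, by (3) for $M_1$. This proves (ii). ∎

### A consequence

Combining the Theorem with the classification recovers the lattice theorem [AHV, Theorem 3.2]. By [AHHV, I.3, Theorems 1–3], the $\pi_K$ are irreducible and pairwise non-isomorphic. Moreover, every irreducible admissible representation of $M_1$ has the form $\pi^1_I$, for some $P\subset P_1$, some $\sigma$, and some $I\subset\Sigma\cap\Delta_1$.

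**Corollary 8.** *The representation $\operatorname{Ind}_{P_1}^G\pi_I^1$ has finite length. Its constituents are the $\pi_K$ with $K\cap\Delta_1=I$, each occurring once. Its lattice of subrepresentations is that of the upward closed families of subsets of $\Sigma\setminus\Delta_1$.*

*Proof.* Add up the $X_{K'}$ with $K'\supset K$, in order of decreasing $|K'|$. This filters $X_K$ by quotients of the $\pi_{K'}$. Each such $\pi_{K'}$ is a subquotient of $X_K$, so each occurs exactly once.

By part (ii) of the Theorem, $\operatorname{Hom}_G(X_K,\pi_{K'})=0$ unless $K'\subset K$. So $\pi_K$ is the only irreducible quotient of $X_K$. By multiplicity one, a subrepresentation of $X$ with constituent $\pi_K$ must contain $X_K$. Hence the subrepresentations of $X$ are the sums of the $X_K$, and they correspond to the upward closed families of subsets of $\Sigma$. The result follows from
$$\operatorname{Ind}_{P_1}^G\pi^1_I=X_I\Big/\sum_{\alpha\in(\Sigma\cap\Delta_1)\setminus I}X_{I\cup\{\alpha\}}.\qquad ∎$$
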